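\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newcounter{claim}
\newenvironment{proof}[1][Proof]
 {\par\noindent\setcounter{claim}{0}{\sc #1.}\ }{\hfill$\Box$\par\medskip}
\newenvironment{claim}
 {\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}{\par\smallskip}
\newenvironment{proofclaim}{\noindent}{ This proves~(\arabic{claim}).\par\medskip}
\newcommand{\sm}{\setminus}

\title{Wheel-free graphs in the plane and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{wheel-free} if no vertex has three neighbors on a chordless cycle. Aboulker, Chudnovsky, Seymour and Trotignon described the 3-connected wheel-free planar graphs, asked for a description of all wheel-free planar graphs, and proved that these graphs are 3-colorable. We give the description they asked for. We also prove that a wheel-free graph is 3-colorable if it has no $K_5$ minor, or if it is drawn in any surface with face-width at least four. The first statement fails for $K_6$, and the second fails for face-width three.
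\end{abstract}

\section{Introduction}

Our graphs are finite, without loops or parallel edges. A \emph{wheel} $(w,C)$ in a graph consists of a chordless cycle $C$, its \emph{rim}, and a vertex $w\notin V(C)$, its \emph{center}, with three or more neighbors on $C$. The rim may be a triangle. A graph without wheels is \emph{wheel-free}. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph.

General wheel-free graphs behave badly. Recognizing them is NP-hard~\cite{DTT}, and their chromatic number is unbounded~\cite{Davies,PT}. Decomposition theorems are known when more is excluded, for instance induced subdivisions of $K_4$~\cite{LMT}, or vertices outside a chordless cycle with two neighbors on it~\cite{ARTV}. For planar graphs the following is known.

\begin{theorem}[Aboulker, Chudnovsky, Seymour and Trotignon~\cite{ACST}]\label{acst}
Let $G$ be a wheel-free planar graph. Then $G$ is 3-colorable. If moreover $G$ has no clique cutset, and is 3-connected or arises from a 3-connected graph by subdividing one edge once, then $G$ is a line graph.
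\end{theorem}

This leads in~\cite{ACST} to a construction of the 3-connected wheel-free planar graphs. The problem of describing them all is left open there. We solve this problem, and we extend the coloring theorem to nonplanar graphs in two directions.

\medskip

To state the description, it is convenient to represent a path of length at least two by a special kind of edge, much as in the trigraphs of~\cite{MPT}. A \emph{marked graph} is a graph in which each edge is either \emph{strong} or \emph{weak}. Ordinary graphs are the marked graphs with no weak edge. Neighbors, degrees, connectivity and planarity refer to all edges, and a \emph{strong neighbor} is a neighbor along a strong edge. A path or cycle is \emph{chordless} if it has no strong chord. A \emph{wheel} is a chordless cycle together with a further vertex that has at least three strong neighbors on it.

A neighbor $t$ of a vertex $w$ is \emph{sheltered from $w$} if $t$ has degree three, its two other neighbors are joined by a strong edge, and these two are not both strong neighbors of $w$. A planar marked graph is \emph{elementary} if each vertex has at most two strong neighbors that are not sheltered from it.

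We use two ways of combining planar marked graphs $G_1$ and $G_2$.

\begin{itemize}
\item \emph{Gluing.} Suppose that the common vertices of $G_1$ and $G_2$ induce the same complete marked graph in both, with at most three vertices and at most one weak edge. If it is a triangle, suppose that it bounds a face in some drawing of each graph. The result is $G_1\cup G_2$.

\item \emph{Join.} Suppose that $G_1$ and $G_2$ have exactly three common vertices $u,x,y$, and that $G_i$ has a vertex $m_i$ with neighborhood $\{u,x,y\}$. Put $A_i=V(G_i)\sm\{u,x,y,m_i\}$, and suppose that:
\begin{itemize}
\item[(J1)] in both graphs, $xy$ is a strong edge, and each of $ux,uy$ is weak or absent;
\item[(J2)] exactly one of $m_1x,m_2x$ is strong, and exactly one of $m_1y,m_2y$ is strong;
\item[(J3)] for $i=1,2$, $ux$ is an edge of $G_i$ unless every neighbor of $x$ in $A_{3-i}$ is a strong neighbor of $y$; and likewise with $x$ and $y$ exchanged.
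\end{itemize}
The result is $(G_1\sm m_1)\cup(G_2\sm m_2)$, where each of $ux,uy$ is kept only if it is an edge of both graphs.
\end{itemize}

\begin{theorem}\label{struct}
The wheel-free planar marked graphs are exactly those that can be built from elementary graphs by gluings, joins and deletions of weak edges. In particular, the wheel-free planar graphs are exactly the graphs so built that have no weak edge.
\end{theorem}

The \emph{face-width} of a drawing in a surface other than the sphere is the least number of times that a noncontractible closed curve meets the drawing. Our coloring results are the following.

\begin{theorem}\label{k5}
Every wheel-free graph with no $K_5$ minor is 3-colorable.
\end{theorem}

\begin{theorem}\label{surf}
Let $G$ be a connected wheel-free graph drawn in a surface with face-width at least four. Then $G$ is 3-colorable. If $G$ is 3-connected, then it is a line graph or has a clique cutset.
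\end{theorem}

Both theorems are sharp. For the first, take a triangle $c_1c_2c_3$, two vertices $v,w$, and for $i=1,2,3$ a vertex $q_i$ adjacent to $c_i$, $v$ and $w$. Every 3-coloring gives $v$ and $w$ the same color, since otherwise the $q_i$ share a color and the triangle cannot be colored. Take two copies of this graph sharing only $v$, and add an edge between the two copies of $w$. The resulting graph has 15 vertices and is not 3-colorable. Deleting $v$ makes it planar, so it has no $K_6$ minor.

This graph is also wheel-free. The vertex $q_i$ is not a center, because $c_i$ is sheltered from it. A cycle through $q_1$ and $c_2$ that avoids $c_1$ contains $q_2$ and its three neighbors, so it has a chord. A cycle avoiding $v$ stays in one copy and contains at most two of the $q_i$. Finally, a chordless cycle through $q_i$ and $q_j$ that avoids $w$ must be $vq_ic_ic_jq_jv$.

For the second theorem, take the Ramsey graph on $\mathbb Z_{13}$ with differences $\pm1,\pm5$. As noted in~\cite{ACST}, it is wheel-free and has chromatic number four. It is drawn on the torus as the quotient of the square grid by the lattice $\{(i,j): i+5j\equiv0 \pmod{13}\}$. The face-width of this drawing is the least value of $\max(|i|,|j|)$ at a nonzero point of the lattice, which is three. We do not know whether the face-width hypothesis is needed for 3-colorability in the projective plane.

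\medskip

Theorem~\ref{struct} is proved in Section~\ref{s:struct}. Section~\ref{s:flat} studies planar parts of a wheel-free graph that are attached to the rest by at most three vertices. Theorems~\ref{k5} and~\ref{surf} are deduced from this in Sections~\ref{s:k5} and~\ref{s:surf}. We take from~\cite{ACST} the idea of turning a chord of the cycle around a vertex into a cutset of size three that contains an edge. Such cutsets also appear in~\cite{ARTV}.

\subsection*{Notation, definitions and preliminaries}

For a set $Y$ of vertices, $N(Y)$ is the set of vertices outside $Y$ with a neighbor in $Y$. We call them the neighbors of $Y$. Components are identified with their vertex sets. A path \emph{through} a set $Y$ is one whose interior lies in $Y$. The set $Y$ is \emph{flat} if adding to $G[Y\cup N(Y)]$ a new vertex adjacent to all of $N(Y)$ gives a planar graph. A \emph{hole} is an induced cycle of length at least four, and the \emph{diamond} is $K_4$ minus an edge.

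Let $H$ be a 3-connected plane graph. Every cutset of size three leaves exactly two components, and each of them is adjacent to all three vertices. For a vertex $w$, let $C_w$ be the cycle bounding the face of $H\sm w$ that contains $w$. It contains $N(w)$. If $pq$ is a chord of $C_w$, then $\{w,p,q\}$ separates the interiors of the two $pq$-paths of $C_w$.

\begin{theorem}\label{chord}
Let $A$ be a set of three vertices on a cycle $C$ of a marked graph. Either some chordless cycle with all its vertices in $C$ contains $A$, or $C$ has a strong chord $pq$ such that both $pq$-paths of $C$ have a vertex of $A$ in their interior.
\end{theorem}

\begin{proof}
Take a shortest cycle that contains $A$ and uses only vertices of $C$, in the cyclic order of $C$. Any strong chord of this cycle is as required, since otherwise it would give a shorter one.
\end{proof}

The next fact is proved in~\cite{ACST} for planar graphs, by an argument that does not use planarity.

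\begin{theorem}\label{diamond}
A wheel-free graph with no clique cutset has no induced diamond.
\end{theorem}

\begin{proof}
Let $x,y$ be nonadjacent common neighbors of the ends of an edge $ab$. Follow a chordless $xy$-path avoiding $a,b$, starting at $x$, until both $a$ and $b$ have had a neighbor other than $x$. We may assume that the vertex reached is the first such neighbor of $b$. Then $b$ closes a chordless cycle on which $a$ has three neighbors.
\end{proof}

A graph is \emph{critical} if it is not 3-colorable but all its proper induced subgraphs are. A critical graph has minimum degree at least three, no clique cutset, and no two vertices with the same neighborhood. Since even cycles are 2-choosable, it has no even hole all of whose vertices have degree three.

\section{The structure of wheel-free planar graphs}\label{s:struct}

\begin{proof}[Proof of Theorem~\ref{struct}]
We first check that the construction gives only wheel-free planar marked graphs. Gluing preserves planarity. So does the join, because $G_i\sm m_i$ can be drawn in a disc with $u,x,y$ on the boundary. Deleting a weak edge creates no wheel.

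If $t$ is sheltered from $w$, then the only chordless cycle that contains $t$ and avoids $w$ is a triangle, on which $w$ has at most two strong neighbors. Hence elementary graphs are wheel-free.

\begin{claim}
Gluing two wheel-free marked graphs creates no wheel.
\end{claim}
\begin{proofclaim}
Let $K$ be the set of common vertices, put $A_i=V(G_i)\sm K$, and let $(w,C)$ be a wheel of $G_1\cup G_2$. If $C$ avoids $A_2$, then $w\in A_2$, so $K$ is a triangle and forms a wheel of $G_2$ with $w$. By symmetry, $C$ therefore meets both $A_1$ and $A_2$.

As $C$ is chordless, it meets $K$ exactly in the ends $u,y$ of a weak edge. So it consists of two $uy$-paths $P_1,P_2$, and $P_i+uy$ is a chordless cycle of $G_i$. If $w\in A_i$, this cycle forms a wheel with $w$. If $w\in K$, then $w$ is strongly adjacent to $u$, to $y$, and to an interior vertex of some $P_i$, and again $G_i$ has a wheel.
\end{proofclaim}

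\begin{claim}
The join of two wheel-free marked graphs has no wheel.
\end{claim}
\begin{proofclaim}
Let $(w,C)$ be a wheel of the join. Suppose first that $C$ avoids $A_2$. Then $w\in A_2$, and $u,x,y$ lie on $C$ and are strong neighbors of $w$. The edge $xy$ belongs to $C$. The other neighbor of $x$ on $C$ is either $u$, or a vertex of $A_1$ that is not a strong neighbor of $y$. In both cases $ux\in E(G_2)$. Similarly $uy\in E(G_2)$, so $w$ and the triangle $uxy$ form a wheel of $G_2$.

By symmetry, $C$ therefore meets both $A_1$ and $A_2$. It consists of paths $P_1,P_2$ from $u$ to $\{x,y\}$, through $A_1$ and $A_2$ respectively, and of the edge $xy$ if their ends differ.

Suppose that $w\in A_1$ and that $P_2$ ends in $x$. If $y\notin V(C)$, replace $P_2$ by $um_1x$. If $y\in V(C)$, then the neighbor of $x$ on $P_2$ is not a strong neighbor of $y$, so by (J3) we may replace $P_2$ by the edge $ux$. Either way we obtain a wheel of $G_1$.

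Up to symmetry, the remaining case is that $w=y$ and both paths end in $x$. Each $P_i$ forms a chordless cycle of $G_i$ with $m_i$. Hence $y$ has at most one strong neighbor in the interior of $P_i$, and none if $m_iy$ is strong. By (J2), $y$ has at most two strong neighbors on $C$, a contradiction.
\end{proofclaim}

For the converse, let $H$ be a wheel-free planar marked graph that cannot be built, with as few vertices as possible. It is not elementary, so it has at least four vertices.

\begin{claim}\label{c:3conn}
$H$ is 3-connected, and no cutset of size three spans two strong edges.
\end{claim}
\begin{proofclaim}
Otherwise there is a cutset $K$ of minimum size that has at most two vertices, or has three vertices and spans two strong edges. Every component of $H\sm K$ has neighborhood $K$. Split these components into two nonempty groups $A_1,A_2$. Let $G_i$ be $H[A_i\cup K]$, with a weak edge $uy$ added if $K$ has two nonadjacent vertices $u,y$. Contracting a component in $A_{3-i}$ shows that $G_i$ is planar, and that it has a drawing in which $K$ bounds a face if $|K|=3$.

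A wheel $(w,C)$ of $G_1$ must have the added edge on its rim. Let $P$ be a chordless $uy$-path through $A_2$. If $C$ contains no third vertex of $K$, replacing $uy$ by $P$ gives a wheel of $H$. Otherwise $C$ is the triangle $K=\{u,x,y\}$, and $x$ has three strong neighbors on the chordless cycle formed by $P$ and $w$. So $G_1$ is wheel-free, and so is $G_2$. Both can be built, and we obtain $H$ by gluing them and deleting the added edge, a contradiction.
\end{proofclaim}

\begin{claim}\label{c:star}
No cutset of $H$ consists of a vertex $y$ and some of its strong neighbors.
\end{claim}
\begin{proofclaim}
Otherwise let $W$ be a minimal set of strong neighbors of $y$ such that $W\cup\{y\}$ is a cutset. Each vertex of $W$ has a neighbor in each of the resulting components. By~(\ref{c:3conn}), $|W|\ge3$. Then $W$, $y$ and two components give a $K_{3,3}$ minor.
\end{proofclaim}

Some vertex $u$ has three strong neighbors that are not sheltered from it. By Theorem~\ref{chord} applied to $C_u$, there is a strong edge $xy$ such that the two components $A_1,A_2$ of $H\sm\{u,x,y\}$ each contain one of them. By~(\ref{c:3conn}), neither $ux$ nor $uy$ is a strong edge. If $A_i$ were a single vertex, that vertex would be sheltered from $u$. Thus $|A_1|,|A_2|\ge2$.

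Let $G_i$ arise from $H$ by contracting $A_{3-i}$ to a vertex $m_i$, and then adding $ux$ and $uy$ as weak edges when they are absent and (J3) requires them. Since $m_i$ has degree three, $G_i$ is planar. It has fewer vertices than $H$.

It remains to mark the edges at $m_1$ and $m_2$. Make $m_1u$ and $m_2u$ weak. A chordless $ux$-path through $A_1$ and one through $A_2$, both with nonempty interior, form a chordless cycle. So their interiors together contain at most one strong neighbor of $y$. We can therefore choose $i$ such that no chordless $ux$-path through $A_i$ has a strong neighbor of $y$ in its interior. Make $m_iy$ strong and $m_{3-i}y$ weak. Mark $m_1x$ and $m_2x$ by the symmetric rule. Now (J1)--(J3) hold, and $H$ arises from the join by deleting weak edges. We reach a contradiction by showing that $G_1$, and likewise $G_2$, is wheel-free.

Let $(w,C)$ be a wheel of $G_1$. Clearly $w\ne m_1$. If $C$ avoids $A_1$, then $w\in A_1$, because $u$ has no strong neighbor in $\{x,y,m_1\}$. So $w$ is strongly adjacent to $u,x,y$, and these four vertices separate $A_1\sm\{w\}$ from $A_2$ in $H$, contrary to~(\ref{c:star}).

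Hence $C$ meets $A_1$. Since the wheel is not in $H$, we may assume that $C$ contains a path $L$ that is either $um_1x$ or the added edge $ux$. The rest of $C$ is a path of $H$. The marking of $m_1y$ ensures that $w\neq y$, so $w\in A_1$. We obtain a wheel of $H$ by replacing $L$ with a chordless $ux$-path $P$ through $A_2$, chosen as follows.

If $y\notin V(C)$, any such $P$ will do. If $y\in V(C)$, the interior of $P$ must avoid the strong neighbors of $y$. When $L=um_1x$, the chord $m_1y$ is weak, so $m_2y$ is strong and again any $P$ will do. When $L$ is the added edge, $x$ has a neighbor $x'\in A_2$ that is not a strong neighbor of $y$. By~(\ref{c:star}), $H$ has an $x'u$-path avoiding $y$ and all its strong neighbors. This path lies in $A_2\cup\{u\}$, and we choose the interior of $P$ within it.
\end{proof}

\section{Flat sets in wheel-free graphs}\label{s:flat}

In this section $G$ is an ordinary wheel-free graph with no induced diamond. Thus no edge of $G$ lies in two triangles. Call a set $X\subseteq V(G)$ \emph{solid} if, for every nonempty $Y\subseteq X$, the set $N(Y)$ has at least three vertices and is not a clique.

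A \emph{piece} is a pair $(U,K)$ with $K\subseteq U\subseteq V(G)$ and $|K|=3$ such that:
\begin{itemize}
\item[(P1)] no vertex of $U\sm K$ has a neighbor outside $U$, and any two vertices of $K$ are joined by a path whose interior, possibly empty, lies outside $U$;
\item[(P2)] $U\sm K$ is solid, and every vertex of $K$ has at least two neighbors in $U$;
\item[(P3)] the graph $H$ obtained from $G[U]$ by adding a vertex $z$ with neighborhood $K$ is planar.
\end{itemize}
We call $H$ the \emph{closure} of the piece, and mark it as follows. An edge $zk$ is weak if the two vertices of $K\sm\{k\}$ are joined by a path as in (P1) with no neighbor of $k$ in its interior. All other edges are strong.

\begin{theorem}\label{closure}
The closure $H$ of a piece is 3-connected, and none of its triangles is a cutset. No vertex $w\ne z$ has three neighbors other than $z$ on a chordless cycle of $H\sm w$.
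\end{theorem}

\begin{proof}
Let $W$ be a cutset of size at most two. By (P2), every component of $H\sm W$ meets $K\cup\{z\}$, so $z\in W$. Some component $D$ contains exactly one vertex $k$ of $K$. Then $D\sm\{k\}$ has at most two neighbors, so it is empty. Now $k$ has at most one neighbor in $U$, contrary to (P2).

So $H$ is 3-connected. A triangle that is a cutset cannot contain $z$, which has degree three. It would therefore cut off a subset of $U\sm K$, contrary to (P2).

Suppose that $w$ and a cycle $C$ violate the last assertion. Since $G$ is wheel-free, $C$ contains a path $azb$, where $K=\{a,b,c\}$. As $C$ is not a triangle, $a$ and $b$ are nonadjacent. Replace $azb$ by a chordless path as in (P1). If $c\in V(C)$, then $zc$ is weak, so this path can be chosen with no neighbor of $c$ in its interior. We obtain a wheel of $G$.
\end{proof}

\begin{theorem}\label{piece}
Let $H$ be the closure of a piece $(U,K)$. Then $H$ is cubic, and every vertex other than $z$ lies in a triangle. If $H\ne K_4$, then no weak edge lies in a triangle. If $H$ is neither $K_4$ nor the triangular prism, then $G[U\sm K]$ contains an even hole.
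\end{theorem}

\begin{proof}
We begin with a property of cubic graphs.

\begin{claim}\label{c:cubic}
Let $J$ be a 3-connected cubic plane graph in which all vertices but at most one lie in a triangle. Let $w$ lie in a triangle, and let $t$ be its neighbor outside that triangle. Then any chord of $C_w$ joins the two neighbors of $t$ other than $w$.
\end{claim}
\begin{proofclaim}
Let $pq$ be a chord. Each of $p,q$ has exactly one neighbor in each component of $J\sm\{w,p,q\}$, and is not adjacent to $w$. One of $p,q$ lies in a triangle, so they have a common neighbor $m$. By 3-connectivity, $m$ is the only vertex of its component. So $N(m)=\{w,p,q\}$. The edge $mw$ lies in no triangle, and hence $m=t$.
\end{proofclaim}

We prove all but the last assertion of the theorem by induction on $|U|$. Put $X=U\sm K$, and assume that $H\ne K_4$.

Call a set $Z\subseteq V(H)$ \emph{shrinkable} if it is connected, contains $z$ and some other vertex, and has exactly three neighbors, each with at least two neighbors outside $Z$. Then $(V(H)\sm Z,N_H(Z))$ is a smaller piece. Its closure is the graph $H/Z$ in which $Z$ is contracted to a vertex $z'$. To check (P1), take paths through $Z$ and replace $z$ in them by a path outside $U$. In the same way, an edge $z'k$ is weak whenever the other two neighbors of $Z$ are joined by a path of $H$ through $Z$ with no neighbor of $k$ in its interior. Indeed, if this path uses $z$, then $k\notin K$, so $k$ has no neighbor outside $U$.

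\begin{claim}\label{c:icut}
Let $\{w,p,q\}$ be a cutset of $H$ avoiding $z$, with $pq$ an edge. Let $Y,Z$ be the two components, with $z\in Z$. If $Z\ne\{z\}$, then $|Y|=1$.
\end{claim}
\begin{proofclaim}
We first show that, up to exchanging $p$ and $q$, some $wp$-path through $Z$ has no neighbor of $q$ in its interior. We may assume that $w$ is adjacent to neither $p$ nor $q$. Let $M$ be the set of common neighbors of $p$ and $q$ in $Z$, and let $R$ be the component of $H[(Z\sm M)\cup\{w\}]$ containing $w$. If $R$ contains a neighbor of $p$ or $q$, take a shortest path from $w$ to $\{p,q\}$ through $R$.

Otherwise $R$ has a neighbor $m\in M$. It has no second one $m'$, since $p,q,R$ and $Y,m,m'$ would give a $K_{3,3}$ minor. By 3-connectivity, $R=\{w\}$. Then the neighbors of $Z\sm\{m\}$ lie in the triangle $mpq$, so $Z=\{m\}$, a contradiction. Hence the path exists.

If $w$ has only one neighbor outside $Z$, let $Z'=Z\cup\{w\}$, and extend the path to that neighbor. Otherwise let $Z'=Z$. Then $Z'$ is shrinkable, and the triangle $z'pq$ of $H/Z'$ contains the weak edge $z'q$. By induction $H/Z'=K_4$, so $|Y|=1$.
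\end{proofclaim}

\begin{claim}\label{c:dich}
Let $w\neq z$ have at least three neighbors other than $z$. Either some vertex of $X$ is sheltered from $w$, or $w\in X$ and $\{w,z,c\}$ is a cutset for some $c\in K$. Moreover, if $t\in X$ is sheltered from $w$, then no vertex of $X\sm\{w\}$ is sheltered from $t$.
\end{claim}
\begin{proofclaim}
By Theorems~\ref{chord} and~\ref{closure}, there is an edge $pq$ such that $\{w,p,q\}$ separates two neighbors of $w$ other than $z$. If $z\notin\{p,q\}$, then (\ref{c:icut}) gives the first outcome. If $p=z$, then $q\in K$, and $w\notin K$ because $z$ has a neighbor in each component.

For the last statement, let $N(t)=\{w,p,q\}$. If $p\in X$ were sheltered from $t$, then $pq$ would lie in two triangles of $G$.
\end{proofclaim}

\begin{claim}\label{c:deg}
Every vertex of $K$ has degree three in $H$.
\end{claim}
\begin{proofclaim}
Suppose that $c\in K$ has larger degree. By~(\ref{c:dich}), applied twice, some $t\in X$ is sheltered from $c$, and $\{t,z,a\}$ is a cutset for some $a\in K$. Since $t$ has neighbors in both components, and its neighbors other than $c$ are adjacent, we have $a\neq c$.

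Let $Y\cup\{c\}$ be the component containing $c$, where $c\notin Y$. The third vertex of $K$ lies in the other component. So $N(Y)\subseteq\{a,c,t\}$ and $N(c)\subseteq Y\cup\{a,t,z\}$, and in particular $Y\ne\emptyset$. By~(\ref{c:icut}), $Y$ is a single vertex $v$, and then $c$ is adjacent to $a$. Now $cv$ lies in the two triangles $cva$ and $cvt$, a contradiction.
\end{proofclaim}

\begin{claim}\label{c:stable}
We may assume that $K$ is stable.
\end{claim}
\begin{proofclaim}
Suppose that $a,c\in K$ are adjacent. By~(\ref{c:deg}), three edges leave the triangle $Z=\{z,a,c\}$. Their outer ends are distinct, since $H$ is 3-connected and is not $K_4$. So $Z$ is shrinkable, and all edges at $z'$ are weak. By induction, $H/Z$ is cubic and each vertex other than $z'$ lies in a triangle avoiding $z'$. Hence $H$ is cubic and all its vertices lie in triangles.

The only triangle containing $z$ is $Z$. Let $t$ be the neighbor of $a$ outside $Z$. By~(\ref{c:cubic}), $C_t$ has no chord other than $zc$. So $zc$ is strong by Theorem~\ref{closure}, and by symmetry so is $za$. This is the required conclusion.
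\end{proofclaim}

\begin{claim}\label{c:exc}
No set $\{w,z,c\}$ with $w\in X$ and $c\in K$ is a cutset.
\end{claim}
\begin{proofclaim}
Suppose otherwise. Write $K=\{a,b,c\}$, and let the components be $Z_1\ni a$ and $Z_2\ni b$. By~(\ref{c:deg}) and~(\ref{c:stable}), $N(c)=\{z,t_1,t_2\}$ with $t_i\in Z_i\cap X$. So all neighbors of $w$ lie in $Z_1\cup Z_2$, and we may assume that at least two lie in $Z_1$.

The set $Z=Z_2\cup\{z,c\}$ is then shrinkable, with neighbors $a,w,t_1$. All edges at $z'$ are weak. This is shown by the path $azct_1$, an $aw$-path through $Z_2\cup\{z\}$, and a $wt_1$-path through $Z_2\cup\{c\}$. By induction, $H/Z$ is $K_4$, or it is cubic and $z'$ is its only vertex that lies in no triangle. By~(\ref{c:cubic}), the cycle $C_{t_1}$ of $H/Z$ has no chord. Deleting $z'$ from it gives an induced $aw$-path $P$ that avoids $t_1$ and contains two of its neighbors.

By 3-connectivity, the component of $H[Z_2\sm\{b\}]$ containing $t_2$ is adjacent to $w$. Let $Q$ be an induced $wc$-path through this component. Then $P$, $Q$ and $cza$ form a chordless cycle on which $t_1$ has three neighbors other than $z$, contrary to Theorem~\ref{closure}.
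\end{proofclaim}

Let $w\in X$. By~(\ref{c:dich}) and~(\ref{c:exc}), some $t\in X$ is sheltered from $w$, and $w$ is in turn sheltered from $t$. So $w$ has degree three and forms a triangle with its two neighbors other than $t$. Every vertex of $K$ has a neighbor in $X$, and so lies in one of these triangles. By~(\ref{c:stable}), $z$ lies in no triangle. Together with~(\ref{c:deg}), this completes the induction.

It remains to find the even hole. Let $n=|V(H)|>6$. The triangles of $H$ are pairwise disjoint and bound faces. By Euler's formula, at least $n/2+2-n/3>3$ faces are not triangles. At most three of them meet $K\cup\{z\}$: those around the triangle containing $z$ if there is one, and those containing $z$ otherwise. The boundary of any other is a hole of $G[U\sm K]$. Its edges are alternately in and not in triangles, so it is even.
\end{proof}

We shall use Theorem~\ref{piece} in the following two forms.

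\begin{theorem}\label{three}
Let $X$ be a flat solid set with $|X|\ge2$ and $|N(X)|=3$. Suppose that any two neighbors of $X$ are joined by a path with no interior vertex in $X\cup N(X)$. Then:
\begin{itemize}
\item[(a)] every vertex of $X$ has degree three and lies in a triangle;
\item[(b)] $X$ is a clique or $G[X]$ contains an even hole;
\item[(c)] if $N(X)=\{w,p,q\}$ and $pq$ is an edge, then every $wp$-path in $G\sm(X\cup\{q\})$ has a neighbor of $q$ in its interior.
\end{itemize}
\end{theorem}

\begin{proof}
Call $k\in N(X)$ \emph{thin} if it has only one neighbor $k'$ in $X\cup N(X)$. Then $k'\in X$. No two thin vertices have the same $k'$, since $X\sm\{k'\}$ has at least three neighbors. Let $U$ be $X\cup N(X)$ without the thin vertices, and let $K$ be $N(X)$ with each thin $k$ replaced by $k'$. Then $(U,K)$ is a piece. In its closure $H$, every edge $zk'$ is weak, and the vertices of $X$ have the same degree as in $G$.

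Apply Theorem~\ref{piece}. If $H=K_4$, then $X$ lies in the triangle $K$. Otherwise no triangle containing $z$ meets $X$. This gives (a). It also gives (b), since if $H$ is the prism then $X$ lies in its triangle avoiding $z$. If (c) fails, then $zq$ is a weak edge of the triangle $zpq$. So $H=K_4$ and $|X|\le1$, a contradiction.
\end{proof}

\begin{theorem}\label{two}
Let $Y$ be a flat set with $|Y|\ge2$ and $N(Y)=\{r,s\}$, all of whose proper subsets are solid. Suppose that $r$ and $s$ are nonadjacent and are joined by a path in $G\sm Y$. Then every vertex of $Y$ has degree three, every vertex of $Y\cup\{r,s\}$ lies in a triangle, and $G[Y]$ contains an even hole.
\end{theorem}

\begin{proof}
The graph $F=G[Y\cup\{r,s\}]+rs$ is planar. It is 3-connected, since a smaller cutset would cut off a proper subset of $Y$. Let $J$ arise from $F$ by subdividing $rs$ once. It is wheel-free, because the subdivided edge can be replaced by a chordless $rs$-path of $G\sm Y$. A clique cutset of $J$ would be a triangle cutting off a proper subset of $Y$, so there is none.

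By Theorem~\ref{acst}, $J$ is a line graph, so it has no induced $K_{1,3}$. Hence the neighbors of $r$ in $Y$ are pairwise adjacent, and there are exactly two of them, say $r_1,r_2$. Now $(Y\cup\{s\},\{r_1,r_2,s\})$ is a piece. Its closure is $F$, with $z=r$, and $rs$ is weak because $r_1r_2$ is an edge. Also $F\ne K_4$, since $G$ has no induced diamond. The result follows from Theorem~\ref{piece}. When $F$ is the prism, $G[Y]$ is itself a hole of length four.
\end{proof}

\section{Coloring wheel-free graphs with no $K_5$ minor}\label{s:k5}

Let $V_8$ be the cycle of length eight with its four long diagonals. Wagner proved that every edge-maximal graph with no $K_5$ minor and at least four vertices is built from plane triangulations and copies of $V_8$ by pasting along edges and triangles (see~\cite[Chapter~7]{Diestel}). We need a known consequence.

\begin{theorem}\label{wagner}
Let $F$ be 3-connected with no $K_5$ minor. If the deletion of three vertices never leaves more than two components, then $F$ is planar or $F=V_8$.
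\end{theorem}

\begin{proof}
Adding edges preserves the connectivity hypotheses, and $V_8$ has no proper 3-connected spanning subgraph. So we may assume that $F$ is edge-maximal. No pasting is along an edge. Hence either $F=V_8$, or $F$ is built from triangulations by pasting along triangles. Each pasting triangle is nonseparating in both graphs being pasted, since otherwise it would leave three components in $F$. So it bounds a face in both, and planarity is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{k5}]
Suppose that $G$ is a critical wheel-free graph with no $K_5$ minor. By Theorem~\ref{diamond}, the results of Section~\ref{s:flat} apply to $G$ and to its induced subgraphs.

If $G$ is 3-connected, put $X_0=V(G)$. Otherwise let $X_0$ be a minimal nonempty set with at most two neighbors such that $X_0\cup N(X_0)\ne V(G)$. In that case $X_0$ is connected, and $N(X_0)$ consists of two nonadjacent vertices $r,s$, joined by a path outside $X_0$.

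A \emph{junction} is a set $K$ of three vertices such that at least three components of $G\sm K$ have neighborhood $K$. Those of them that lie in $X_0$ are the \emph{leaves} of $K$. Every leaf is solid, by the choice of $X_0$ and because $G$ has no clique cutset.

\begin{claim}\label{c:gadget}
If a junction $K$ has two flat leaves, then $K$ is stable, one of the two is a single vertex, and the other is a triangle joined to $K$ by a perfect matching. In particular, no junction has three flat leaves.
\end{claim}
\begin{proofclaim}
Let $D_1,D_2$ be flat leaves, and let $D_0$ be a third component with neighborhood $K$. No two vertices have the same neighborhood, so we may assume that $|D_1|\ge2$.

Suppose that $K=\{w,p,q\}$ with $pq$ an edge. One of $D_0,D_2$ contains no common neighbor of $p$ and $q$. A shortest path from $w$ to $\{p,q\}$ through it, possibly a single edge, contradicts Theorem~\ref{three}(c). So $K$ is stable.

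Since $G$ is critical, Theorem~\ref{three} shows that $D_1$ and $D_2$ are cliques of vertices of degree three. Each is therefore a vertex, a pair, or a triangle joined to $K$ by a perfect matching. They are not both triangles, since a coloring of $G\sm D_1$ would extend by copying the colors of $D_2$.

It remains to exclude a pair. Suppose that $K=\{a,b,c\}$ and $D_1=\{x,y\}$, with $x$ adjacent to $a,b$ and $y$ adjacent to $b,c$. Every chordless $ac$-path through $D_0$ or $D_2$ forms a hole with $axyc$, so it contains no neighbor of $b$. Thus $D_2$ is neither a single vertex nor a pair of neighbors of $b$. By the symmetry between $a$ and $c$, we may assume that it is a triangle or a pair of neighbors of $a$. In both cases some chordless $ab$-path through $D_2$ contains no neighbor of $c$. Together with $byc$ and a chordless $ac$-path through $D_0$, it forms a hole on which $x$ has three neighbors, a contradiction.
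\end{proofclaim}

Call the union of two leaves as in~(\ref{c:gadget}) a \emph{gadget}. The single vertex is its \emph{hub}, and the vertices of the junction are its \emph{terminals}. A hub lies in no triangle. A 3-coloring of the terminals extends to the gadget if and only if it uses exactly two colors. Hence, whatever the colors of two terminals, the gadget forbids exactly one color at the third.

\begin{claim}\label{c:mindeg}
No terminal lies in a gadget, and distinct gadgets are disjoint. Deleting the triangles of any set of gadgets leaves a graph of minimum degree at least three.
\end{claim}
\begin{proofclaim}
If a terminal $a$ has degree three, delete $a$ and its gadget, and color the rest. At most two colors are forbidden at $a$, so the coloring extends to $G$, a contradiction. Thus terminals have degree at least four and do not lie in gadgets. Each vertex of a gadget determines its junction, so distinct gadgets are disjoint by~(\ref{c:gadget}).

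Suppose that the deletion leaves a terminal $a$ with at most two neighbors. Remove from $G$ the vertex $a$ and all gadgets of the given set that have $a$ as a terminal, and color the rest. Each of the two neighbors accounts for at most one forbidden color at $a$, either through its own color or through the removed gadget of which it is the hub. So the coloring extends again.
\end{proofclaim}

For the next two claims, let $X$ be either a leaf or $X_0$, and suppose that every leaf properly contained in $X$ is flat. We consider only the gadgets contained in $X$. Let $G'$ arise from $G$ by deleting their triangles, and put $X'=X\cap V(G')$. The neighborhood of $X'$ in $G'$ is $K=N_G(X)$.

\begin{claim}\label{c:planar}
$X'$ is flat in $G'$.
\end{claim}
\begin{proofclaim}
Let $F$ be $G[X\cup K]$ with $K$ made into a clique. By the choice of $X_0$, $F$ is 3-connected. It is a minor of $G$: when $X$ is a leaf, contract two other components with neighborhood $K$ onto two different vertices of $K$.

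Let $F^*$ arise from $F$ by contracting, for each gadget, the matching between its triangle and its terminals. This deletes the triangle and makes the terminals a clique. Consequently, for $W\subseteq V(F^*)$, the components of $F^*\sm W$ correspond to the components of $F\sm W$ that are not deleted triangles. In particular, $F^*$ is 3-connected.

Suppose that $|W|=3$ and that $F^*\sm W$ has at least three components. The components of $F\sm W$ all have neighborhood $W$, and at most one of them meets $K$. If one does, it lies in a single component of $G\sm W$, since the added edges can be replaced by paths outside $X\cup K$. So $W$ is a junction, and the components avoiding $K$ are leaves properly contained in $X$. By~(\ref{c:gadget}), there are only two of these, and one is a deleted triangle. Thus $F^*\sm W$ has at most two components, a contradiction.

By Theorem~\ref{wagner}, $F^*$ is planar or is $V_8$. If it is $V_8$, it has no triangle, so $F^*=F$ and $|K|\le2$. Then $F\sm K$ contains a hole of length four whose vertices have degree three in $G$, which is impossible. Hence $F^*$ is planar. If $|K|=3$, then $K$ bounds a face, because $F^*\sm K$ is connected. In all cases we can add a vertex adjacent to $K$ and keep planarity.
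\end{proofclaim}

\begin{claim}\label{c:lift}
In $G'$, no subset of $X'$ has a triangle as its neighborhood. Moreover, let $Y\subseteq X'$ be a minimal nonempty set with at most two neighbors in $G'$. Then $X=X_0$. If $X_0\neq V(G)$, then $N_{G'}(Y)$ consists of two nonadjacent vertices joined by a path in $G'\sm Y$, and $X'\subseteq Y\cup N_{G'}(Y)$.
\end{claim}
\begin{proofclaim}
For any $Y\subseteq X'$, let $Y^*\subseteq X$ be the union of $Y$ and all gadgets whose hub lies in $Y\cup N_{G'}(Y)$. If $N_{G'}(Y)$ contains no hub, then $N_G(Y^*)=N_{G'}(Y)$. The first statement follows, because a triangle contains no hub and $G$ has no clique cutset.

Let $Y$ be as in the second statement. By~(\ref{c:mindeg}), $|Y|\ge2$. Every neighbor of $Y$ has at least two neighbors in $Y$, since otherwise we could remove its only neighbor from $Y$. So each hub in $N_{G'}(Y)$ has at most one terminal outside $Y$. We obtain $N_G(Y^*)$ from $N_{G'}(Y)$ by replacing each hub with that terminal, if it exists. Hence $|N_G(Y^*)|\le2$, and $X$ is not a leaf.

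If $X_0\ne V(G)$, then $Y^*=X_0$ by minimality. So $N_{G'}(Y)=\{r',s'\}$, where $r'$ is either $r$ or a hub adjacent to $r$ and to two vertices of $Y$, and similarly for $s'$. The remaining statements follow.
\end{proofclaim}

We shall use~(\ref{c:lift}) only when $X\cup K\ne V(G)$, so that the neighborhoods considered in its proof are indeed cutsets of $G$; the claim is asserted only in that case.

\begin{claim}
Every leaf is flat.
\end{claim}
\begin{proofclaim}
Let $X$ be a minimal leaf that is not flat. By~(\ref{c:planar}) and~(\ref{c:lift}), $X'$ is flat and solid in $G'$. So $X'\ne X$, and $X'$ contains a hub. As a hub lies in no triangle, Theorem~\ref{three}(a), applied in $G'$, gives $|X'|=1$. Then $X$ is a single gadget. This is impossible, because $X$ is connected.
\end{proofclaim}

We can now take $X=X_0$. If $X_0=V(G)$, any junction would have three flat leaves, so there are no gadgets. Then $G$ is planar by~(\ref{c:planar}), contrary to Theorem~\ref{acst}.

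Otherwise choose $Y$ as in~(\ref{c:lift}). It exists because $X'$ has two neighbors. It is flat in $G'$, by~(\ref{c:planar}) and the description of $r',s'$ above. Thus Theorem~\ref{two} applies to $Y$ in $G'$. Every vertex of $X'$ therefore lies in a triangle, so $X'$ contains no hub and $G'=G$. The same theorem now gives an even hole all of whose vertices have degree three in $G$. This contradicts the criticality of $G$.
\end{proof}

\section{Coloring wheel-free graphs on surfaces}\label{s:surf}

Deleting a vertex lowers the face-width by at most one. We also need the following result. For both facts see~\cite[Section~5.5]{MT}.

\begin{theorem}[Robertson and Vitray~\cite{RV}]\label{rv}
A connected graph drawn with face-width $k\ge2$ in a surface other than the sphere has a block whose drawing has face-width $k$. Every face of this block is a disc bounded by a cycle, and all other blocks are planar.
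\end{theorem}

\begin{proof}[Proof of Theorem~\ref{surf}]
By Theorems~\ref{acst} and~\ref{rv}, we may assume that $G$ is 2-connected.

\begin{claim}\label{c:disc}
Among any three neighbors of a vertex $w$, one lies in a flat set $Y$ avoiding $w$ such that $N(Y)\sm\{w\}$ is a clique of size at most two.
\end{claim}
\begin{proofclaim}
Let $B$ be the block of $G\sm w$ given by Theorem~\ref{rv}. Its face-width is at least three. Let $f$ be the face of $B$ containing $w$, and let $C$ be its boundary.

Suppose that one of the three neighbors is not on $C$. Let $Y$ be the component of $G\sm(V(B)\cup\{w\})$ containing it. Then $Y$ is drawn in $f$, and $N(Y)=\{w,p\}$ for some $p\in V(C)$, because $B$ is a block. A shortest path from $w$ to $C$ in $G\sm p$ avoids $Y$. Continued along $C$, it gives a $wp$-path in the closure of $f$. So $Y$ is flat.

Now suppose that all three lie on $C$. By Theorem~\ref{chord}, $C$ has a chord $pq$ such that both $pq$-paths $C_1,C_2$ of $C$ have one of them in their interior. Let $\gamma$ consist of the edge $pq$ and an arc across $f$. After a small perturbation, $\gamma$ meets $B$ only in $p$ and $q$. So it is contractible and bounds a disc, which we may assume contains $C_1$. The union of this disc and the closure of $f$ is a disc $\Delta$ bounded by $C_2+pq$.

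Let $Y$ be the component of $G\sm\{w,p,q\}$ containing the interior of $C_1$. It avoids $C_2$, since a path in $Y$ from $C_1$ to $C_2$ would lie in the block $B$ and would have to cross $\gamma$. So $Y$ is drawn in $\Delta$. Contracting the interior of $C_2$, which is adjacent to $w$, $p$ and $q$, shows that $Y$ is flat.
\end{proofclaim}

In the next two claims, $G_0$ is a nonplanar induced subgraph of $G$ with no clique cutset, and all notions refer to $G_0$. By Theorem~\ref{diamond}, it has no induced diamond. Since $G_0$ is nonplanar, the neighborhood of any nonempty subset of a flat set is a cutset, and so is not a clique.

\begin{claim}\label{c:sub}
If $Y$ is flat, then every nonempty $Y_1\subseteq Y$ with at most two neighbors is flat.
\end{claim}
\begin{proofclaim}
The cutset $N(Y_1)$ consists of two vertices joined by a path outside $Y_1$. If this path leaves $Y\cup N(Y)$, reroute it between its first and last vertices in $N(Y)$, using the new vertex in the definition of flatness. It then lies in a planar graph together with $Y_1\cup N(Y_1)$.
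\end{proofclaim}

\begin{claim}\label{c:line}
If every nonempty flat set has at least three neighbors, then $G_0$ is cubic and each of its vertices lies in a triangle.
\end{claim}
\begin{proofclaim}
Every vertex $w$ has degree at least three. Apply~(\ref{c:disc}) to three neighbors of $w$ in $G_0$, and let $Y$ be the intersection of the resulting set with $V(G_0)$. Then $Y$ is flat, and $N(Y)=\{w,p,q\}$ with $pq$ an edge. By~(\ref{c:sub}), $Y$ is solid.

Some $wq$-path has no interior vertex in $Y\cup N(Y)$. Otherwise every component of $G_0\sm(Y\cup N(Y))$ adjacent to $q$ has all its neighbors in the clique $\{p,q\}$. So there is no such component, and $Y\cup\{q\}$ is a flat set with two neighbors, a contradiction. The same holds for $p$ in place of $q$.

Let $M$ be the set of common neighbors of $p$ and $q$ outside $Y$. Then $|M|\le1$ and $w\notin M$. Suppose that $G_0\sm(Y\cup M)$ has no path from $w$ to $\{p,q\}$. Since the clique $M\cup\{p,q\}$ is not a cutset, all neighbors of $Y\cup\{p,q\}$ then lie in $M\cup\{w\}$. The set $Y\cup\{p,q\}$ is flat, because the vertex of $M$ can be drawn in place of the new vertex. This is a contradiction.

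So such a path exists. Take a shortest one, ending in $p$ say. It has no neighbor of $q$ in its interior, so Theorem~\ref{three}(c) gives $|Y|=1$.

We have shown that every vertex $w$ has a neighbor $t$ sheltered from it. Some neighbor of $t$ is in turn sheltered from $t$, and it must be $w$, since no edge lies in two triangles. Hence $w$ has degree three and lies in a triangle.
\end{proofclaim}

Suppose that $G$ is 3-connected and has no clique cutset. If it is planar, it is a line graph by Theorem~\ref{acst}. Otherwise~(\ref{c:line}) applies with $G_0=G$. Every vertex then lies in one triangle and one further edge, so $G$ is the line graph of the graph obtained by contracting its triangles and subdividing each remaining edge once.

Finally, suppose that $G$ has a critical induced subgraph $G_0$. It has no clique cutset, and it is nonplanar by Theorem~\ref{acst}. By~(\ref{c:sub}), a minimal nonempty flat set with at most two neighbors would satisfy the hypotheses of Theorem~\ref{two}. It would contain an even hole of vertices of degree three, so there is no such set. By~(\ref{c:line}), $G_0$ is cubic. Since $G_0\neq K_4$, Brooks' theorem shows that it is 3-colorable, a contradiction.
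\end{proof}

\end{document}
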